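\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Gscr}{\mathscr G}
\newcommand{\dG}{d_{\mathscr G}}

\title{A short proof of posterior consistency with Gaussian process priors
in an elliptic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_f$ solve $\nabla\cdot(f\nabla u)=g$ with zero boundary values on a
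bounded smooth domain, and suppose that $u_f$ is observed with Gaussian errors
at $N$ random points. Giordano and Nickl proved that, for rescaled Gaussian
process priors, the posterior distribution and its mean recover the conductivity
$f$ at a rate $N^{-\lambda}$. We give a short proof of this theorem under the
same hypotheses. It uses no statistical tests, metric entropy, small ball
estimates or isoperimetry. H\"older's inequality bounds the expected posterior
density pointwise, and the prior is handled by an explicit Gaussian integral.
The two PDE estimates required come from a single integration by parts formula.
The resulting bounds hold in expectation, for every $N$, and with a slightly
larger exponent than $\lambda$. Sieve and hierarchical priors are treated in the
same way.
\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}
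%=====================================================================

In many inverse problems a coefficient $f$ of a partial differential equation
(PDE) on a domain $\Ocal\subset\R^d$ can only be accessed through the
corresponding solution $G(f)$. If the solution is measured at points $X_i$ with
independent standard normal errors $W_i$, the data are
\begin{equation}\label{Eq:Data}
 Y_i=G(f)(X_i)+\sigma W_i,\qquad i=1,\dots,N.
\end{equation}
The Bayesian method \cite{S10} puts a prior on $f$, usually built from a Gaussian
process, and reports the posterior distribution or its mean. One would like to
know that these approach the true coefficient $f_0$ as $N\to\infty$. When $G$ is
non-linear the posterior is not Gaussian, and the question cannot be settled by
computing it.

The standard example is the map $G(f)=u_f$ defined, for a known source $g$, by
\begin{equation}\label{Eq:PDE}
 \nabla\cdot(f\nabla u)=g\ \text{ on }\Ocal,\qquad u=0\ \text{ on }\partial\Ocal.
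\end{equation}
The main result of Giordano and Nickl \cite[Theorems 4--6]{GN20} concerns this map
and Gaussian priors that are shrunk by a power of $N$. It says that the posterior
contracts about $G(f_0)$ at the optimal rate, that it contracts about $f_0$ at a
rate $N^{-\lambda}$, and that the posterior mean converges at the latter rate.

The simplest proof known to us is the streamlined version of the original one in
Nickl's monograph \cite[Chapters 1--2]{N23}, on which current work still builds
(see, e.g., \cite{SS26,PSZ26}). It follows the scheme of \cite{GGV00,vdVvZ08}.
Tests are constructed from Hellinger coverings of a sieve. The sieve is obtained
from the Gaussian isoperimetric inequality. The prior mass near the truth is
estimated through the entropy of Sobolev balls and the small ball theorem of Li
and Linde \cite{LL99}. A stability estimate and higher order elliptic regularity
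then lead from $G(f)$ to $f$, and a uniform integrability argument deals with the
mean.

The contribution of this article is a shorter and more elementary proof. It has
three steps.
\begin{enumerate}
\item Let $\dG(F,F')$ be the $L^2$-distance between the regression functions
belonging to two parameters, and let $Z(F)=\int e^{-c_2N\dG(F,F')^2}d\Pi(F')$
measure the prior mass near $F$. Two applications of H\"older's inequality give
\begin{equation}\label{Eq:Intro}
 E_{F_0}\Big[\frac{d\Pi(\cdot\,|\,\text{data})}{d\Pi}(F)\Big]
 \le\frac{e^{-c_1N\dG(F,F_0)^2}}{\sqrt{Z(F_0)Z(F)}}.
\end{equation}
So it is enough to bound $Z$ from below at the truth and at most prior draws.
\item If $\dG$ is replaced by a Hilbert norm, $Z$ becomes a Gaussian integral $V$,
and $\int V^{-1}d\Pi$ is exactly a determinant. Markov's inequality then supplies
the lower bound at most prior draws.
\item One identity for the difference of two solutions of \eqref{Eq:PDE}, used
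with two test functions, gives both the comparison of $\dG$ with a Hilbert norm
and the stability estimate. No derivative of $u_f$ beyond the second occurs.
\end{enumerate}
Apart from textbook facts, which are stated in Appendix \ref{App:Background},
everything is proved below. In particular no lemma of \cite{GN20}, or of the paper
\cite{NVW20} from which it takes its PDE estimates, is assumed.

\smallskip

Several of the ideas have earlier sources. The plan of solving the regression
problem first and then applying a stability estimate is that of Vollmer \cite{V13}
and of Monard, Nickl and Paternain \cite{MNP21}, and the rescaling of the prior is
taken from \cite{MNP21}. The duality argument in Lemma \ref{Lem:Forward} is that of
Nickl, van de Geer and Wang \cite{NVW20}. The identity in Lemma
\ref{Lem:Stability} is a variant of the one of Bonito, Cohen, DeVore, Petrova and
Welper \cite[Section 2]{BCDPW17}, with an exponential weight as in Ito and Kunisch
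\cite{IK94} and \cite{NVW20,N23}. We only move all derivatives onto the test
function, and interpolate the conductivity instead of the solution. Stability
exponents of the resulting form $r/(r+2)$ already follow from work of Falk
\cite{F83} when $u_f$ is strictly monotone in some direction; see
\cite[Section 1]{BCDPW17}.

Contraction proofs without tests are also known. Those of Walker \cite{W04},
Zhang \cite{Z06}, Walker, Lijoi and Pr\"unster \cite{WLP07} and Birg\'e \cite{B15}
use coverings of the model. The factor $Z(F)^{-1/2}$ in \eqref{Eq:Intro} plays the
part of the sums of square roots of prior masses in \cite{W04,WLP07}, which are the
closest precedent. Coverings can be avoided by tempering the likelihood
\cite{Z06,BPY19}, but this changes the posterior. Comparing the true law of the
data with a prior mixture is the theme of Kleijn's remote contiguity \cite{K21},
and likelihood ratio moments of order above one are used to control the posterior
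denominator in \cite{SW01}. Laplace transforms such as $Z$ appear in the bounds on
mutual information of Haussler and Opper \cite{HO97}, and Gaussian determinants in
the regret bounds of Seeger, Kakade and Foster \cite{SKF08}. We do not know of an
earlier occurrence of \eqref{Eq:Intro}, or of its combination with the formula for
$\int V^{-1}d\Pi$.

\smallskip

Section \ref{Sec:Main} states the results and Section \ref{Sec:Proofs} proves
them. Steps 1 and 2 do not involve the PDE and are carried out in Appendix
\ref{App:General}. The whole proof of the main result consists of Sections
\ref{Sec:PDE}--\ref{Sec:ProofMain} and that appendix.

%=====================================================================
\section{Main results}\label{Sec:Main}
%=====================================================================

\subsection{The statistical inverse problem}

\subsubsection{Notation}

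Let $\Ocal\subset\R^d$, $d\ge1$, be a nonempty bounded open set with smooth
boundary. Integrals and norms over $\Ocal$ are taken with respect to the uniform
probability measure $\mu$. We write $C^\beta$ for the H\"older spaces on
$\bar\Ocal$ (the usual spaces of continuously differentiable functions if $\beta$
is an integer) and $W^{s,p}$, $H^s=W^{s,2}$ for the Sobolev spaces on $\Ocal$. The
closure of $C_c^\infty(\Ocal)$ in $H^s$ is $H^s_c$, and $H^s_K$ consists of the
elements of $H^s$ supported in a compact set $K\subset\Ocal$.

Constants, including those implicit in $\lesssim$, $\gtrsim$ and $\simeq$, may
depend on the fixed ingredients of the problem: the domain, source, noise level,
link function, smoothness indices, base prior and true parameter. They never depend
on $N$.

\subsubsection{Parameter space and link functions}

Fix $g\in C^\infty(\bar\Ocal)$ and $K_{min}\in(0,1)$. As in \cite{GN20},
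conductivities are written $f=\Phi\circ F$ for a link function of the following
kind.

\begin{condition}\label{Cond:Link}
$\Phi:\R\to(K_{min},\infty)$ is a smooth bijection with $\Phi(0)=1$ and
$\Phi'>0$, and each derivative $\Phi^{(i)}$, $i\ge1$, is bounded.
\end{condition}

This is assumed throughout. The next condition is used only for hierarchical
priors.

\begin{condition}\label{Cond:Link2}
$\Phi'$ is nondecreasing, and $\liminf_{t\to-\infty}|t|^a\Phi'(t)>0$ for some
$a>0$.
\end{condition}

The parameter space is $\Theta=\{F\in C^1:F=0\text{ on }\partial\Ocal\}$ with its
Borel $\sigma$-field. For $F\in\Theta$ and $f=\Phi\circ F$ we let
$\Gscr(F)=u_f\in H^1_c$ be the unique weak solution of \eqref{Eq:PDE}, that is,
\begin{equation}\label{Eq:Weak}
 \int f\nabla u_f\cdot\nabla\varphi=-\int g\varphi
 \qquad\text{for all }\varphi\in H^1_c.
\end{equation}
We put $\dG(F,F')=\|\Gscr(F)-\Gscr(F')\|_{L^2}$.

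\subsubsection{Measurements and posterior distribution}

The data $\Dcal_N=(Y_i,X_i)_{i=1}^N$ follow \eqref{Eq:Data} with $G(f)=\Gscr(F)$.
Here $\sigma>0$ is known, and the variables $X_i\sim\mu$ and $W_i\sim N(0,1)$ are
all independent. Let $P_F$ be the law of $\Dcal_N$, let $E_F$ be its expectation,
and let
$$
 p_F=\prod_{i=1}^N\frac1{\sqrt{2\pi\sigma^2}}
 \exp\Big\{-\frac{[y_i-\Gscr(F)(x_i)]^2}{2\sigma^2}\Big\}
$$
be its density with respect to $(dy\times\mu)^N$. For a prior $\Pi$ on $\Theta$,
the posterior is
\begin{equation}\label{Eq:Posterior}
 d\Pi(F|\Dcal_N)=\frac{p_F}{m}(\Dcal_N)\,d\Pi(F),\qquad m=\int p_F\,d\Pi(F).
\end{equation}
The true parameter is $F_0$, and $f_0=\Phi\circ F_0$.

\subsection{Statistical convergence rates}

\subsubsection{Rescaled Gaussian priors}\label{Sec:Rescaled}

\begin{condition}\label{Cond:Prior}
$\Pi'$ is a centred Gaussian Borel probability measure on $C(\bar\Ocal)$ with
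$\Pi'(C^\beta)=1$, and its reproducing kernel Hilbert space (RKHS) $\Hcal$ embeds
continuously into $H^\alpha_c$. Here $\beta\ge1$ and $\alpha>\beta+d/2$.
\end{condition}

An example is a Whittle--Mat\'ern process multiplied by a smooth cut-off function.
The support of $\Pi'$ is the uniform closure of $\Hcal$, so its draws vanish on
$\partial\Ocal$ and $\Pi'(\Theta)=1$. Set
\begin{equation}\label{Eq:Prior}
 \delta_N=N^{-\frac{\alpha+1}{2\alpha+2+d}},\qquad
 \Pi_N=\text{law of }\ \frac{F'}{\sqrt N\delta_N}=\frac{F'}{N^{d/(4\alpha+4+2d)}},
 \quad F'\sim\Pi'.
\end{equation}
The first theorem gives the rate in prediction risk and bounds the smoothness of
posterior draws.

\begin{theorem}\label{Thm:Forward}
Assume Condition \ref{Cond:Prior} with $\alpha$ an integer, and let
$F_0\in\Hcal$. For every $D>0$ there are $L,M>0$ such that, for all $N\ge1$,
$$
 E_{F_0}\Pi_N\big(F:\|\Gscr(F)-\Gscr(F_0)\|_{L^2}>L\delta_N
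 \ \text{ or }\ \|F\|_{C^\beta}>M\,\big|\,\Dcal_N\big)\le2e^{-DN\delta_N^2}.
$$
\end{theorem}

For the conductivity itself, define
$$
 \lambda=\frac{\alpha+1}{2\alpha+2+d}\cdot\frac{\beta-1}{\beta+1},\qquad
 \lambda_*=\frac{\alpha+1}{2\alpha+2+d}\cdot\frac{\beta}{\beta+2}.
$$
The exponent in \cite{GN20} is $\lambda$, and $\lambda_*>\lambda$.

\begin{theorem}\label{Thm:Inverse}
Suppose in addition that $\beta\ge2$ is an integer and that $\inf_\Ocal g>0$. For
every $D>0$ there is $L>0$ such that, for all $N\ge1$,
$$
 E_{F_0}\Pi_N\big(F:\|\Phi\circ F-f_0\|_{L^2}>LN^{-\lambda_*}\,\big|\,\Dcal_N\big)
 \le2e^{-DN\delta_N^2}.
$$
\end{theorem}

\begin{theorem}\label{Thm:Mean}
In the setting of Theorem \ref{Thm:Inverse}, the posterior mean
$\bar F_N=\int F\,d\Pi_N(F|\Dcal_N)$ satisfies
$E_{F_0}\|\bar F_N-F_0\|_{L^2}\lesssim N^{-\lambda_*}$. In particular,
$$
 P_{F_0}\big(\|\bar F_N-F_0\|_{L^2}>N^{-\lambda}\big)\to0\qquad\text{as }N\to\infty.
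$$
\end{theorem}

By Markov's inequality the posterior probabilities in Theorems \ref{Thm:Forward}
and \ref{Thm:Inverse} are $O_{P_{F_0}}(e^{-DN\delta_N^2})$. The three theorems
therefore contain Theorems 4, 5 and 6 of \cite{GN20}. As $\Phi$ is Lipschitz,
Theorem \ref{Thm:Mean} also holds for $\|\Phi\circ\bar F_N-f_0\|_{L^2}$.

\subsubsection{Extension to sieve priors}\label{Sec:Sieve}

Fix a compact set $K\subset\Ocal$ and $\chi\in C_c^\infty(\Ocal)$ with $\chi=1$ on
$K$. Let $\{\Psi_{\ell r}\}$, $\ell\ge-1$, be a Daubechies wavelet basis of
$L^2(\R^d)$ whose regularity exceeds the Sobolev indices in use. Let $\Rcal_\ell$
index the wavelets of level $\ell$ whose support meets $K$. Define
$$
 T_jx=\chi\sum_{\ell\le j}\sum_{r\in\Rcal_\ell}2^{-\ell\alpha}x_{\ell r}\Psi_{\ell r},
 \qquad x\in\R^{n_j},\quad n_j=\sum_{\ell\le j}|\Rcal_\ell|\lesssim2^{jd}.
$$
We write $T_j\zeta$ for this sum with independent $N(0,1)$ coefficients
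$\zeta_{\ell r}$. The next statement contains \cite[Proposition 7]{GN20}.

\begin{proposition}\label{Prop:Sieve}
Define $\Pi_N$ by \eqref{Eq:Prior} with $F'=T_J\zeta$ and
$2^J\simeq N^{1/(2\alpha+2+d)}$, and let $F_0\in H^\alpha_K$. With the same
assumptions on $\alpha,\beta,g$ as before, Theorems
\ref{Thm:Forward}--\ref{Thm:Mean} hold for this prior and all large $N$.
\end{proposition}

\subsubsection{Randomly truncated series priors}\label{Sec:Hier}

Now let $\alpha>1+d/2$ be real. Let $\Pi$ be the law of $T_J\zeta$, without
rescaling, where $J$ is independent of $\zeta$ and
\begin{equation}\label{Eq:J}
 \Pr(J>j)\le e^{-2^{jd}\log2^{jd}},\qquad
 \Pr(J=j)\gtrsim e^{-2^{jd}\log2^{jd}}\qquad\text{for all large }j.
\end{equation}
For $\alpha_0\ge\alpha$ put
$$
 \xi_N=N^{-\frac{\alpha_0+1}{2\alpha_0+2+d}}\log N,\qquad
 \rho=\frac{\alpha_0+1}{2\alpha_0+2+d}\cdot\frac{\alpha-1}{\alpha+1}.
$$

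\begin{theorem}\label{Thm:Hier}
Let $F_0\in H^{\alpha_0}_K$ and $D>0$. There is $L>0$ such that, for all large $N$,
$$
 E_{F_0}\Pi\big(F:\|\Gscr(F)-\Gscr(F_0)\|_{L^2}>L\xi_N\,\big|\,\Dcal_N\big)
 \le2e^{-DN\xi_N^2}.
$$
Suppose further that Condition \ref{Cond:Link2} holds, that $\inf_\Ocal g>0$, and
that $\alpha_0$ exceeds a threshold depending only on $\alpha,d,a$. Then, for all
large $N$,
$$
 E_{F_0}\Pi\big(F:\|\Phi\circ F-f_0\|_{L^2}>N^{-\rho}\,\big|\,\Dcal_N\big)
 \le2e^{-DN\xi_N^2},
$$
and the posterior mean satisfies $E_{F_0}\|\bar F_N-F_0\|_{L^2}=o(N^{-\rho})$.
\end{theorem}

These are the rates of \cite[Theorems 8--10]{GN20}. Theorem 8 of that paper also
contains an auxiliary assertion on the truncation level and size of posterior
draws. We do not need it and do not reprove it.

\subsection{Concluding discussion}

\subsubsection{Comparison of the proofs}

The table lists the steps of the proof of Theorems
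\ref{Thm:Forward}--\ref{Thm:Mean} in \cite{GN20} and what takes their place.

\begin{center}\small
\begin{tabular}{p{0.47\textwidth}|p{0.43\textwidth}}
In \cite{GN20} & Here\\ \hline
Hellinger coverings, tests, and a high probability bound on the posterior
denominator & H\"older's inequality (Lemma \ref{Lem:Holder})\\[2pt]
Entropy of Sobolev balls in a dual norm, the Li--Linde theorem, and the
Cameron--Martin shift & A product of one-dimensional Gaussian integrals
(Lemma \ref{Lem:V})\\[2pt]
Gaussian isoperimetry & Markov's inequality (Lemma \ref{Lem:Sets})\\[2pt]
Stability in $H^2$, and $H^{\beta+1}$-regularity of $u_f$ & One test function
(Lemma \ref{Lem:Stability})\\[2pt]
Iterated uniform integrability for the mean & The Cauchy--Schwarz inequality
(Theorem \ref{Thm:General})
\end{tabular}
\end{center}

Both proofs use Fernique's theorem and a forward estimate such as Lemma
\ref{Lem:Forward}. A lower bound for $Z$ on a set implies, by a volume argument, a
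bound on its covering numbers. So the hypotheses of Theorem \ref{Thm:General} are
no weaker than the classical ones. Their advantage is that they can be checked and
used directly.

\subsubsection{Optimality of the rates}

The gain from $\lambda$ to $\lambda_*$ is a by-product, and we do not claim that
$\lambda_*$ is optimal. It never exceeds the exponent $(\alpha-1)/(2\alpha+2+d)$
known for penalised least squares and plug-in estimators \cite{NVW20,W26}, and it
equals that exponent when $d=1$ and $\beta=\alpha-1$. For recent minimax results on
this problem see \cite{LCH26} and the work of Rei\ss\ and Wang described there.

%=====================================================================
\section{Proofs}\label{Sec:Proofs}
%=====================================================================

Fix an open cube containing $\bar\Ocal$. Let $(\phi_i)_{i\ge1}$ be its real
trigonometric orthonormal basis, listed by increasing length of the frequency.
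Extending functions on $\Ocal$ by zero, we define the periodic Sobolev norms
$$
 \|F\|_s^2=\sum_{i\ge1}i^{2s/d}\langle F,\phi_i\rangle^2,\qquad s\in\R.
$$
For integer $\alpha\ge1$ we have
\begin{equation}\label{Eq:Norms}
 \|F\|_\alpha\lesssim\|F\|_{H^\alpha}\quad(F\in H^\alpha_c),\qquad
 \Big|\int Fv\Big|\lesssim\|F\|_{-1}\|v\|_{H^1}\quad(F\in L^2,\ v\in H^1).
\end{equation}
Both follow from Parseval's identity. For the second, first extend $v$ to an
$H^1$-function with compact support in the cube.

\subsection{Two estimates for the PDE}\label{Sec:PDE}

Let $F_1,F_2\in\Theta$, $f_i=\Phi\circ F_i$ and $u_i=\Gscr(F_i)$. Subtracting the
two equations \eqref{Eq:Weak} and integrating by parts gives
\begin{equation}\label{Eq:Identity}
 \int(u_1-u_2)\,\nabla\cdot(f_2\nabla\varphi)
 =\int(f_1-f_2)\,\nabla u_1\cdot\nabla\varphi,
 \qquad\varphi\in H^2\cap H^1_c.
\end{equation}
Each of the next two lemmas comes from a choice of $\varphi$. In both, the implicit
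constants do not depend on $M$. The labels (E), (S), (G), (W) refer to Appendix
\ref{App:Background}.

\begin{lemma}\label{Lem:Forward}
There is $S>0$ with $\|\Gscr(F)\|_\infty\le S$ for all $F\in\Theta$. If $M\ge1$
and $F_1,F_2\in\Theta$ have $C^1$-norm at most $M$, then
\begin{equation}\label{Eq:Lip}
 \dG(F_1,F_2)\lesssim M^5\|F_1-F_2\|_{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the maximum principle (E1). Let $2\le p<\infty$, and let
$v\in H^1_c$ solve $\nabla\cdot(f_i\nabla v)=w\in L^p$. Then
$\Delta v=(w-\nabla f_i\cdot\nabla v)/f_i$ with $\|\nabla f_i\|_\infty\lesssim M$.
By (E2) and (S1), $v\in W^{2,p}$ and
$\|v\|_{W^{2,p}}\lesssim\|w\|_{L^p}+M\|v\|_{L^p}^{1/2}\|v\|_{W^{2,p}}^{1/2}$. Hence
\begin{equation}\label{Eq:W2p}
 \|v\|_{W^{2,p}}\lesssim\|w\|_{L^p}+M^2\|v\|_{L^p}.
\end{equation}
In particular $\|u_1\|_{W^{2,d+2}}\lesssim M^2$.

Now put $w=u_1-u_2$ and let $\varphi\in H^1_c$ solve
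$\nabla\cdot(f_2\nabla\varphi)=w$. Testing with $\varphi$ and using Poincar\'e's
inequality gives $\|\varphi\|_{L^2}\lesssim\|w\|_{L^2}$, so that
$\|\varphi\|_{H^2}\lesssim M^2\|w\|_{L^2}$ by \eqref{Eq:W2p}. Write
$f_1-f_2=(F_1-F_2)\eta$, where $\eta=\int_0^1\Phi'(tF_1+(1-t)F_2)\,dt$ satisfies
$\|\eta\|_{C^1}\lesssim M$. By \eqref{Eq:Identity}, \eqref{Eq:Norms} and (S2),
\begin{align*}
 \|w\|_{L^2}^2=\int(F_1-F_2)\,\eta\,\nabla u_1\cdot\nabla\varphi
 &\lesssim\|F_1-F_2\|_{-1}\|\eta\|_{C^1}\|u_1\|_{W^{2,d+2}}\|\varphi\|_{H^2}\\
 &\lesssim M^5\|F_1-F_2\|_{-1}\|w\|_{L^2}.\qedhere
\end{align*}
\end{proof}

Since $W^{2,d+2}$ embeds compactly into $C(\bar\Ocal)$, the proof also shows that
$\Gscr:\Theta\to C(\bar\Ocal)$ is continuous. This gives the joint measurability
needed in \eqref{Eq:Posterior}.

\begin{lemma}\label{Lem:Stability}
Let $\inf_\Ocal g>0$, let $\beta\ge2$ be an integer and fix
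$F_0\in\Theta\cap C^\beta$. If $M\ge1$ and $F\in\Theta$ has $\|F\|_{C^\beta}\le M$,
then
$$
 \|\Phi\circ F-f_0\|_{L^2}\lesssim\big(M^3\dG(F,F_0)\big)^{\beta/(\beta+2)}.
$$
\end{lemma}

\begin{proof}
Let $f=\Phi\circ F$, $u_0=\Gscr(F_0)$ and $h=(f-f_0)/f_0$. By the chain rule,
$\|f\|_{C^1}\lesssim M$ and $\|h\|_{H^\beta}\lesssim M^\beta$. By (E3),
$u_0\in C^2$. So $\varphi=he^{-u_0}$ lies in $C^2$ and vanishes on $\partial\Ocal$,
and $\|\varphi\|_{H^2}\lesssim\|h\|_{H^2}$. Moreover
$$
 2h\nabla\varphi=\nabla(h^2e^{-u_0})-h^2e^{-u_0}\nabla u_0.
$$
Apply \eqref{Eq:Identity} with $(f_1,f_2)=(f_0,f)$, and then \eqref{Eq:Weak} for
$u_0$ with the test function $h^2e^{-u_0}$. This gives
$$
 \int(u_0-u_f)\,\nabla\cdot(f\nabla\varphi)
 =-\int f_0\nabla u_0\cdot h\nabla\varphi
 =\frac12\int\big(g+f_0|\nabla u_0|^2\big)h^2e^{-u_0}.
$$
The right side is at least $\frac12e^{-S}(\inf g)\|h\|_{L^2}^2$. Bounding the left
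side by the Cauchy--Schwarz inequality and using (S1), we obtain
$$
 \|h\|_{L^2}^2\lesssim M\,\dG(F,F_0)\|h\|_{H^2}
 \lesssim M^3\,\dG(F,F_0)\|h\|_{L^2}^{1-2/\beta}.
$$
The claim follows, because $\|f-f_0\|_{L^2}\lesssim\|h\|_{L^2}$.
\end{proof}

To return from $f$ to $F$ we shall use the mean value theorem, in the form
\begin{equation}\label{Eq:Unlink}
 \|F-F_0\|_{L^2}\le\frac{\|\Phi\circ F-f_0\|_{L^2}}{\min_{[-M,M]}\Phi'}
 \qquad\text{if }\|F\|_\infty,\|F_0\|_\infty\le M.
\end{equation}

\subsection{Proofs for Section \ref{Sec:Rescaled}}\label{Sec:ProofMain}

By Lemma \ref{Lem:Forward}, the results of Appendix \ref{App:General} apply to
$\Gscr$. Let $k=N\delta_N^2$, and let $\bar\Pi=E_{F_0}\Pi_N(\cdot|\Dcal_N)$ be the
expected posterior.

\paragraph{Proof of Theorem \ref{Thm:Forward}.}
Lemma \ref{Lem:Sets} with $b=1$ gives a constant $A$ such that
$Z(F_0)\ge e^{-Ak}$. Given $D$, apply the lemma again with $b=A+2D$. The resulting
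set $\Acal_b$ satisfies the hypotheses of Theorem \ref{Thm:General} with
$\varepsilon=\delta_N$. We obtain a set $\Ecal$ and constants $L$ and
$M\ge\max(1,\|F_0\|_{C^\beta})$ such that $\bar\Pi(\Ecal)\le2e^{-Dk}$ and
\begin{equation}\label{Eq:Good}
 \dG(F,F_0)\le L\delta_N,\quad\|F\|_{C^\beta}\le M\qquad\text{for all }F\notin\Ecal.
\end{equation}
This is the assertion. \qed

\paragraph{Proof of Theorem \ref{Thm:Inverse}.}
By \eqref{Eq:Good} and Lemma \ref{Lem:Stability}, every $F\notin\Ecal$ satisfies
$\|\Phi\circ F-f_0\|_{L^2}\lesssim\delta_N^{\beta/(\beta+2)}=N^{-\lambda_*}$. \qed

\paragraph{Proof of Theorem \ref{Thm:Mean}.}
By Fernique's theorem (G1), all moments of $\psi(F)=\|F-F_0\|_{L^2}$ under $\Pi_N$
are bounded uniformly in $N$. As $p_F$ is bounded, the Bochner integral $\bar F_N$
exists. Take $D=A+2$ above. By the previous proof and \eqref{Eq:Unlink},
$\psi\lesssim N^{-\lambda_*}$ outside $\Ecal$. Using \eqref{Eq:Tail} on $\Ecal$, we
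find
$$
 E_{F_0}\|\bar F_N-F_0\|_{L^2}\le\int\psi\,d\bar\Pi
 \lesssim N^{-\lambda_*}+e^{-k}\lesssim N^{-\lambda_*}.
$$
The last claim follows from Markov's inequality, since $\lambda_*>\lambda$. \qed

\subsection{Proof for Section \ref{Sec:Sieve}}

The argument above uses three constants attached to the base prior: the norm of the
embedding $\Hcal\subset H^\alpha_c$, the constant in Fernique's theorem for
$\|\cdot\|_{C^\beta}$, and a constant $t$ with $V(F_0)\ge e^{-tk}$, where $V$ is
defined in \eqref{Eq:V}. It suffices to choose these independently of $N$.

The RKHS of $T_J\zeta$ is the range of $T_J$, with norm $\min\{|x|:T_Jx=h\}$. So
(W1) bounds the embedding. Next, the wavelets of one level have supports of bounded
overlap, whence
$$
 \|T_J\zeta\|_{C^\beta}\lesssim
 \sum_{\ell\ge-1}2^{-\ell(\alpha-\beta-d/2)}\max_{r\in\Rcal_\ell}|\zeta_{\ell r}|.
$$
The right side is a seminorm of $\zeta$ that does not depend on $J$. Its mean is
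finite, because $E\max_r|\zeta_{\ell r}|\lesssim\sqrt{\ell+2}$, so (G1) applies to
it. Finally, let $h=T_Jx^0$ be as in (W2). Then $\|h\|_\Hcal\lesssim1$ and
$N\|F_0-h\|_{-1}^2\lesssim k$. The inequality
$\|F_0-F'\|_{-1}^2\le2\|F_0-h\|_{-1}^2+2\|h-F'\|_{-1}^2$ and Jensen's inequality
give
\begin{equation}\label{Eq:Shift}
 V(F_0)\ge e^{-N\|F_0-h\|_{-1}^2}\,V(h)^2.
\end{equation}
By Lemma \ref{Lem:V}, this is at least $e^{-tk}$ for a constant $t$. \qed

\subsection{Proof for Section \ref{Sec:Hier}}

Let $k=N\xi_N^2$, with $N$ large, and let $Z$ be as in \eqref{Eq:Z}. We check the
hypotheses of Theorem \ref{Thm:General}. Given $b>0$, on which constants may now
depend, let $j$ be the least positive integer with $2^{jd}\log2^{jd}\ge(b+1)k$. Then
$2^{jd}\log2^{jd}\simeq k$ and $n_j\lesssim2^{jd}\simeq k/\log N$. Put
$$
 \Acal_b=\{T_jx:|x|^2\le4(b+2)k\}.
$$
Let $\zeta^{(j)}\in\R^{n_j}$ consist of the $\zeta_{\ell r}$ with $\ell\le j$. Since
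$Ee^{|\zeta^{(j)}|^2/4}=2^{n_j/2}\le e^k$,
$$
 \Pi(\Acal_b^c)\le\Pr(J>j)+\Pr\big(|\zeta^{(j)}|^2>4(b+2)k\big)
 \le2e^{-(b+1)k}\le e^{-bk}.
$$
Let $|x|^2\le4(b+2)k$ and $y\in x+[0,N^{-4}]^{n_j}$, so that $|x-y|\le N^{-3}$. By
(W1) and $H^\alpha\subset C^1$, we may use \eqref{Eq:Lip} with $M\lesssim\sqrt N$,
which gives $\dG(T_jx,T_jy)\lesssim N^{-1/2}$. Hence, by \eqref{Eq:J}, there is
$B=B(b)$ with
$$
 Z(T_jx)\gtrsim\Pr(J=j)\,\big(N^{-4}/\sqrt{2\pi}\big)^{n_j}e^{-(|x|+1)^2/2},
 \qquad\text{and so}\qquad\inf_{\Acal_b}Z\ge e^{-Bk}.
$$
For $b=1$, the function $h=T_jx^0$ from (W2) lies in $\Acal_1$ and is bounded in
$C^1$. Thus $\dG(F_0,h)\lesssim2^{-j(\alpha_0+1)}\lesssim\xi_N$. As in
\eqref{Eq:Shift}, we get $Z(F_0)\ge e^{-2c_2N\dG(F_0,h)^2}Z(h)^2\ge e^{-Ak}$ for a
constant $A$. Theorem \ref{Thm:General}, with $\varepsilon=\xi_N$ and
$\Acal=\Acal_{A+2D}$, now proves the first claim.

For the other claims let $\beta=\lceil\alpha\rceil\ge2$ and assume
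$\alpha_0\ge\beta+d$. By (W1), every $F\in\Acal$ satisfies
$\|F\|_{C^\beta}\lesssim\|F\|_{H^{\beta+d}}\lesssim2^{2jd}\sqrt k=o(k^3)$. Apply Lemma
\ref{Lem:Stability} and \eqref{Eq:Unlink} with $M=k^3$, noting that
$\min_{[-M,M]}\Phi'\gtrsim M^{-a}$ by Condition \ref{Cond:Link2}. Outside the set
$\Ecal$ of Theorem \ref{Thm:General} we obtain
$$
 \|\Phi\circ F-f_0\|_{L^2}+\|F-F_0\|_{L^2}\lesssim k^{9+3a}\,\xi_N^{\beta/(\beta+2)}.
$$
The right side is $o(N^{-\rho})$ as soon as
$$
 (\alpha_0+1)\Big(\frac\beta{\beta+2}-\frac{\alpha-1}{\alpha+1}\Big)>(9+3a)d.
$$
This holds for large $\alpha_0$, because $\beta\ge\alpha$, and the second claim
follows. Lastly,
$\|T_J\zeta\|_{L^2}^2\lesssim\sum_{\ell,r}2^{-2\ell\alpha}\zeta_{\ell r}^2$ has
moments of all orders, as $2\alpha>d$. So \eqref{Eq:Tail} with $D=A+2$ bounds the
posterior mean as in the proof of Theorem \ref{Thm:Mean}. \qed

%=====================================================================
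\appendix
\section{Results for general inverse problems}\label{App:General}
%=====================================================================

Here $\Gscr$ may be any jointly measurable forward map with
$\sup_F\|\Gscr(F)\|_\infty\le S$. Integrals of expressions in $p_F$ and $m$ with no
measure indicated are over the sample space $(\R\times\Ocal)^N$.

\subsection{A bound for the expected posterior}

Let $w=\Gscr(F)-\Gscr(F')$. Completing the square in each $y_i$ gives
$$
 \int p_F^{\,t}\,p_{F'}^{\,1-t}
 =\Big(\int_\Ocal e^{t(t-1)w^2/(2\sigma^2)}d\mu\Big)^N,\qquad t\in\R.
$$
By convexity there are $c_1,c_2>0$, depending only on $S$ and $\sigma$, such that
$e^{-s/(8\sigma^2)}\le1-2c_1s$ and $e^{3s/\sigma^2}\le1+2c_2s$ for $0\le s\le4S^2$.
Taking $t=1/2$ and $t=3$, and using $1+x\le e^x$, we get
\begin{equation}\label{Eq:Renyi}
 \int\sqrt{p_Fp_{F'}}\le e^{-2c_1N\dG(F,F')^2},\qquad
 \int\frac{p_F^3}{p_{F'}^2}\le e^{2c_2N\dG(F,F')^2}.
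\end{equation}
For an arbitrary prior $\Pi$ define
\begin{equation}\label{Eq:Z}
 Z(F)=\int e^{-c_2N\dG(F,F')^2}d\Pi(F'),\qquad
 \bar\Pi=E_{F_0}\Pi(\cdot|\Dcal_N).
\end{equation}
By \eqref{Eq:Posterior} and Fubini's theorem, $\bar\Pi$ is a probability measure
with density $F\mapsto\int p_{F_0}p_F/m$ with respect to $\Pi$.

\begin{lemma}\label{Lem:Holder}
For every $F$ and every measurable $\psi\ge0$,
\begin{align}
 \frac{d\bar\Pi}{d\Pi}(F)&\le\frac{e^{-c_1N\dG(F,F_0)^2}}{\sqrt{Z(F_0)Z(F)}},
 \label{Eq:Pointwise}\\
 \int\psi\,d\bar\Pi&\le\Big(\frac1{Z(F_0)}\int\psi^{3/2}d\Pi\Big)^{2/3}.
 \label{Eq:Transfer}
\end{align}
\end{lemma}

\begin{proof}
Fix $F$ and let $\omega(F')=e^{-c_2N\dG(F,F')^2}$. At each point of the sample
space, H\"older's inequality gives
$$
 Z(F)^3=\Big(\int p_{F'}^{2/3}\cdot\frac{\omega(F')}{p_{F'}^{2/3}}\,d\Pi(F')\Big)^3
 \le m^2\int\frac{\omega(F')^3}{p_{F'}^2}\,d\Pi(F').
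$$
Multiply by $p_F^3/m^2$ and integrate over the sample space. By \eqref{Eq:Renyi},
the right side becomes at most $\int\omega^3\omega^{-2}d\Pi=Z(F)$. Thus, for every
$F$,
\begin{equation}\label{Eq:Key}
 \int\frac{p_F^3}{m^2}\le Z(F)^{-2}.
\end{equation}
H\"older's inequality with exponents $2,4,4$ gives
$$
 \int\frac{p_{F_0}p_F}m\le\Big(\int\sqrt{p_{F_0}p_F}\Big)^{1/2}
 \Big(\int\frac{p_{F_0}^3}{m^2}\Big)^{1/4}\Big(\int\frac{p_F^3}{m^2}\Big)^{1/4},
$$
and \eqref{Eq:Pointwise} follows from \eqref{Eq:Renyi} and \eqref{Eq:Key}.

For \eqref{Eq:Transfer}, let $\hat\psi=m^{-1}\int\psi(F)p_F\,d\Pi(F)$ be the
posterior mean of $\psi$. By Jensen's inequality,
$\int m\hat\psi^{3/2}\le\int\psi^{3/2}d\Pi$. It remains to use \eqref{Eq:Key} in
\[
 \int\psi\,d\bar\Pi=\int p_{F_0}\hat\psi
 \le\Big(\int\frac{p_{F_0}^3}{m^2}\Big)^{1/3}\Big(\int m\hat\psi^{3/2}\Big)^{2/3}.
 \qedhere
\]
\end{proof}

\begin{theorem}\label{Thm:General}
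Let $\varepsilon,A,B,D>0$ and $k=N\varepsilon^2$. Suppose that, for a measurable
set $\Acal$,
$$
 Z(F_0)\ge e^{-Ak},\qquad\inf_{\Acal}Z\ge e^{-Bk},\qquad
 \Pi(\Acal^c)\le e^{-(A+2D)k}.
$$
Define $L$ by $c_1L^2=A+B+D$, and let
$\Ecal=\Acal^c\cup\{F:\dG(F,F_0)>L\varepsilon\}$. Then
$\bar\Pi(\Ecal)\le2e^{-Dk}$. If $D\ge A+2$, then also
\begin{equation}\label{Eq:Tail}
 \int_\Ecal\psi\,d\bar\Pi\le2e^{-k}\Big(\int\psi^3d\Pi\Big)^{1/3}
 \qquad\text{for all measurable }\psi\ge0.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{Eq:Transfer}, $\bar\Pi(\Acal^c)\le e^{-4Dk/3}$. By \eqref{Eq:Pointwise},
$d\bar\Pi/d\Pi\le e^{-Dk}$ on $\Ecal\cap\Acal$. This proves the first claim. By the
Cauchy--Schwarz inequality and \eqref{Eq:Transfer} applied to $\psi^2$, the left
side of \eqref{Eq:Tail} is at most
$(2e^{-Dk})^{1/2}e^{Ak/3}(\int\psi^3d\Pi)^{1/3}$, which proves the second.
\end{proof}

\subsection{Local mass of rescaled Gaussian priors}

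Let $\Pi_N$ and $F_0$ be as in Theorem \ref{Thm:Forward}, and let
$k=N\delta_N^2\ge1$. We first study the analogue of $Z$ for the norm
$\|\cdot\|_{-1}$,
\begin{equation}\label{Eq:V}
 V(F)=\int e^{-N\|F-F'\|_{-1}^2/2}\,d\Pi_N(F').
\end{equation}

\begin{lemma}\label{Lem:V}
There is $a_0>0$, depending on $\Pi'$ only through a bound for the norm of the
embedding $\Hcal\subset H^\alpha_c$, such that
$$
 V(h)\ge e^{-(a_0+\|h\|_\Hcal^2)k/2}\quad\text{for all }h\in\Hcal,
 \qquad\int\frac{d\Pi_N}V\le e^{a_0k}.
$$
\end{lemma}

\begin{proof}
Regard $\Pi_N$ as a Gaussian measure on the Hilbert space defined by
$\|\cdot\|_{-1}$. Let $\tau_1\ge\tau_2\ge\dots$ be the positive eigenvalues of its
covariance, $e_j$ the orthonormal eigenvectors, and $F_j$ the coordinate of $F$
along $e_j$. By (G2), the $F_j$ are independent $N(0,\tau_j)$ variables under
$\Pi_N$. The closed span of the $e_j$ has full measure and contains $\Hcal$, each
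$e_j$ lies in $\Hcal$, and $\sum_jh_j^2/\tau_j=k\|h\|_\Hcal^2$ for $h\in\Hcal$.

For $F$ in the closed span, integrating one coordinate at a time gives
$$
 V(F)=\Lambda^{-1/2}\exp\Big\{-\frac12\sum_j\frac{NF_j^2}{1+N\tau_j}\Big\},
 \qquad\Lambda=\prod_j(1+N\tau_j).
$$
As $N/(1+N\tau_j)\le1/\tau_j$, we get
$V(h)\ge\Lambda^{-1/2}e^{-k\|h\|_\Hcal^2/2}$. Since $Ee^{sW^2/2}=(1-s)^{-1/2}$ for
$W\sim N(0,1)$ and $s<1$, monotone convergence also gives
$$
 \int\frac{d\Pi_N}V
 =\Lambda^{1/2}\prod_j\Big(1-\frac{N\tau_j}{1+N\tau_j}\Big)^{-1/2}=\Lambda.
$$

It remains to show that $\log\Lambda\le a_0k$. Put $q=(2\alpha+2)/d>1$, so that
$N/k=k^q$. The span of $e_1,\dots,e_j$ contains some $h\ne0$ with
$\langle h,\phi_i\rangle=0$ for all $i<j$. For this $h$, by \eqref{Eq:Norms},
$$
 \tau_jk\|h\|_\Hcal^2\le\|h\|_{-1}^2\le j^{-q}\|h\|_\alpha^2\le Cj^{-q}\|h\|_\Hcal^2.
$$
Hence $N\tau_j\le C(k/j)^q$. Comparing the sum with an integral,
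\[
 \log\Lambda\le\sum_{j\ge1}\log\big(1+C(k/j)^q\big)
 \le k\int_0^\infty\log(1+Cs^{-q})\,ds=:a_0k.\qedhere
\]
\end{proof}

The last lemma passes from $V$ to the function $Z$ belonging to $\Pi_N$.

\begin{lemma}\label{Lem:Sets}
Suppose that $\Gscr$ satisfies \eqref{Eq:Lip}. For every $b>0$ there are constants
$B,M\ge1$, independent of $N$, and measurable sets $\Acal_b=\Acal_{b,N}$ such that
$$
 F_0\in\Acal_b\subset\{F:\|F\|_{C^\beta}\le M\},\qquad
 \Pi_N(\Acal_b^c)\le e^{-bk},\qquad\inf_{\Acal_b}Z\ge e^{-Bk}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:V} there is a constant $t\ge a_0+b+1$ with $V(F_0)\ge e^{-tk}$.
Let $\Bcal=\{F\in\Theta:\|F\|_{C^\beta}\le M\}$. By (G1) and \eqref{Eq:Prior},
$\Pi_N(\Bcal^c)\le2e^{-cM^2k}$. Since $F_0\in H^\alpha_c\subset C^\beta$, we can fix
$M\ge1$ so large that $F_0\in\Bcal$ and $\Pi_N(\Bcal^c)\le\frac12e^{-tk}$ for all
$N$. Set
$$
 \Acal_b=\{F\in\Bcal:V(F)\ge e^{-tk}\}.
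$$
This set contains $F_0$. Markov's inequality for $1/V$ and Lemma \ref{Lem:V} give
$\Pi_N(\Acal_b^c)\le\frac12e^{-tk}+e^{(a_0-t)k}\le e^{-bk}$.

By \eqref{Eq:Lip} there is $r=r(M)\ge1$ such that
$c_2\dG(F,F')^2\le r\|F-F'\|_{-1}^2/2$ for all $F,F'\in\Bcal$. For $F\in\Acal_b$,
Jensen's inequality then gives
$$
 Z(F)\ge\int\Big(1_\Bcal(F')\,e^{-N\|F-F'\|_{-1}^2/2}\Big)^rd\Pi_N(F')
 \ge\big(V(F)-\Pi_N(\Bcal^c)\big)^r\ge\big(\tfrac12e^{-tk}\big)^r.
$$
So we may take $B=r(t+1)$.
\end{proof}

%=====================================================================
\section{Background material}\label{App:Background}
%=====================================================================

The proofs use the following standard results.

\paragraph{Elliptic equations.}
See \cite{GT98}, Theorem 8.16 for (E1), Theorem 9.15 and Lemma 9.17 for (E2), and
Theorem 6.14 for (E3). For $d=1$ they follow by integrating the equation. Let
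$f\in C^1$ with $f\ge K_{min}$.
\begin{itemize}
\item[(E1)] $\|u_f\|_\infty\le C\|g\|_\infty/K_{min}$, where $C$ depends only on
$\Ocal$.
\item[(E2)] If $2\le p<\infty$ and $w\in L^p$, the solution $v\in H^1_c$ of
$\nabla\cdot(f\nabla v)=w$ lies in $W^{2,p}$. Every $v\in W^{2,p}\cap H^1_c$
satisfies $\|v\|_{W^{2,p}}\le C\|\Delta v\|_{L^p}$, where $C$ depends only on $\Ocal$
and $p$.
\item[(E3)] If $f\in C^2$, then $u_f\in C^2$.
\end{itemize}

\paragraph{Sobolev spaces.}
Besides Poincar\'e's inequality and the usual embedding and extension theorems, we
use two inequalities; see \cite[Chapters 4--6]{AF03}.
\begin{itemize}
\item[(S1)] For integers $0<i\le s$ and $1\le p<\infty$,
$\|v\|_{W^{i,p}}\lesssim\|v\|_{L^p}^{1-i/s}\|v\|_{W^{s,p}}^{i/s}$.
\item[(S2)] $\|vw\|_{H^1}\lesssim\|v\|_{W^{1,d+2}}\|w\|_{H^1}$. This is H\"older's
inequality combined with $W^{1,d+2}\subset L^\infty$ and $H^1\subset L^{2+4/d}$.
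\end{itemize}

\paragraph{Gaussian measures.}
See \cite[Chapters 2--3]{B98}. All measures are centred.
\begin{itemize}
\item[(G1)] (Fernique) If $\|\cdot\|$ is a measurable seminorm that is almost
surely finite at a Gaussian vector $X$, then $Ee^{c\|X\|^2}\le2$ for some $c>0$.
\item[(G2)] The support of a Gaussian measure on a separable Banach space is the
closure of its RKHS. The RKHS is unchanged under a continuous linear injection into
another such space. On a separable Hilbert space, the measure is the law of
$\sum_j\sqrt{\tau_j}\,\zeta_je_j$ with independent $\zeta_j\sim N(0,1)$. Here the
$\tau_j$ are the positive eigenvalues of the covariance and the $e_j$ its
orthonormal eigenvectors. One has $\sum_j\tau_j<\infty$, and $(\sqrt{\tau_j}e_j)$ is
an orthonormal basis of the RKHS.
\end{itemize}

\paragraph{Wavelets.}
These are needed only for Proposition \ref{Prop:Sieve} and Theorem \ref{Thm:Hier}.
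For $|s|$ below the regularity of the basis,
$\|v\|_{H^s(\R^d)}^2\simeq\sum_{\ell,r}2^{2\ell s}\langle v,\Psi_{\ell r}\rangle^2$;
see \cite[Chapter 4]{GN16}. Multiplication by $\chi$ is bounded from $H^s(\R^d)$ to
$H^s_c$ for $s\ge0$, and by duality
$\|\chi v\|_{-1}\lesssim\|v\|_{H^{-1}(\R^d)}$. For $s\ge\alpha$ this has two
consequences, uniformly in $j$.
\begin{itemize}
\item[(W1)] $\|T_jx\|_{H^s}\lesssim2^{j(s-\alpha)}|x|$, where $|x|$ is the Euclidean
norm.
\item[(W2)] Let $F_0\in H^s_K$ and
$x^0_{\ell r}=2^{\ell\alpha}\langle F_0,\Psi_{\ell r}\rangle$ for $\ell\le j$,
$r\in\Rcal_\ell$. Then $|x^0|\lesssim\|F_0\|_{H^s}$. Since $F_0=\chi F_0$, we have
$F_0-T_jx^0=\chi\sum_{\ell>j}\sum_r\langle F_0,\Psi_{\ell r}\rangle\Psi_{\ell r}$, and
so $\|F_0-T_jx^0\|_{-1}\lesssim2^{-j(s+1)}\|F_0\|_{H^s}$.
\end{itemize}

\end{document}
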